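# The exact threshold for higher matrix factorizations of syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud and Peeva proved that, over a complete intersection of codimension $c$, the $r$-th syzygy of a module $N$ comes from a minimal higher matrix factorization once $r\ge \rho+2c-1$, where $\rho$ is the regularity of $\operatorname{Ext}(N,k)$. We characterize the modules that come from minimal higher matrix factorizations. It follows that, apart from an obvious depth condition, $r\ge\rho-1$ is necessary and sufficient. We also bound this threshold in terms of the complexity $\kappa$ of $N$ and $\kappa$ initial Betti numbers, uniformly over all rings. The bound is doubly exponential in $\kappa$, and we show that this cannot be avoided.

## 1. Introduction

Throughout, $(S,\mathfrak m,k)$ is a Noetherian local ring and $\mathbf f=f_1,\dots,f_c$ is a regular sequence in $\mathfrak m$. Put $R_p=S/(f_1,\dots,f_p)$ and $R=R_c$. Modules are finitely generated. We write $\Omega^rN=\Omega^r_RN$ for the $r$-th syzygy in the minimal $R$-free resolution of $N$, and $\beta_r$ for its number of generators.

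A *higher matrix factorization* (HMF) with respect to $\mathbf f$ [EP] consists of the following data:

- filtrations $0=A_s(0)\subseteq\dots\subseteq A_s(c)=A_s$ of free $S$-modules by free summands, for $s=0,1$;
- a filtered map $d:A_1\to A_0$, with restrictions $d_p:A_1(p)\to A_0(p)$;
- maps $h_p:A_0(p)\to A_1(p)$.

These must satisfy
$$d_ph_p\equiv f_p\,\mathrm{Id},\qquad \pi_ph_pd_p\equiv f_p\pi_p \pmod{(f_1,\dots,f_{p-1})},\tag{1}$$
where $\pi_p:A_1(p)\to A_1(p)/A_1(p-1)$ is the projection. Write $h=(h_1|\cdots|h_c)$. The HMF is *minimal* if $d$ and $h$ have entries in $\mathfrak m$. In that case we call $\operatorname{coker}(R\otimes d)$ a *minimal HMF module*. Its minimal free resolutions over all the rings $R_p$ are constructed in [EP].

If $\operatorname{pd}_SN<\infty$, then $E(N)=\operatorname{Ext}^*_R(N,k)$ is a finitely generated graded module over the ring of CI operators $P=k[\chi_1,\dots,\chi_c]$, where $\deg\chi_i=2$ [Gu, Ei]. Let $\mathfrak n=(\chi_1,\dots,\chi_c)$. For a finitely generated graded $P$-module $X$ put
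$$\operatorname{reg}X=\sup\{j+2i: H^i_{\mathfrak n}(X)^j\ne0\}=\max\{2r_{\rm even},\,2r_{\rm odd}+1\}.$$
Here $r_{\rm even}$ and $r_{\rm odd}$ are the usual regularities of the standard graded modules $\bigoplus_i X^{2i}$ and $\bigoplus_i X^{2i+1}$. Thus $\operatorname{reg}E(N)\le1$ says that the even and odd parts of $E(N)$ are generated by $\operatorname{Ext}^0$ and $\operatorname{Ext}^1$ and have linear resolutions.

An element of $P$ is *almost regular* on $X$ if its kernel on $X$ has finite length. We call $\mathbf f$ *adapted to $N$* if $\chi_p$ is almost regular on $E(N)/(\chi_{p+1},\dots,\chi_c)E(N)$ for every $p$. This is the genericity condition of [EP]. When $k$ is infinite, a general generating sequence of $(\mathbf f)$ is adapted to $N$ [EP, Prop. 7.9].

For $N\neq0$ with $\operatorname{pd}_SN<\infty$, put
$$\rho=\operatorname{reg}E(N),\qquad g=\operatorname{depth}R-\operatorname{depth}N=\operatorname{pd}_SN-c .$$

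### Previous results

The main theorem of Eisenbud and Peeva [EP, Thm. 1.4, Cor. 9.3] (see also [EP16]) says that, for $k$ infinite and $\mathbf f$ general, $\Omega^rN$ is a minimal HMF module whenever
$$r\ge\rho+2c-1 .$$
The definition of regularity is printed in [EP] with $j+i$ in place of $j+2i$, but the proofs there use the properties of the normalization above. Even with the printed definition, their bound is at least $\rho+c-1$.

In [EP21] they describe all maximal Cohen–Macaulay (MCM) modules by possibly non-minimal factorizations, and give a further sufficient bound for minimality of the resulting resolutions. Eisenbud, Peeva and Schreyer [EPS] determine the linear resolutions of the even and odd parts of $E(M)$ when $M$ is a high syzygy.

These bounds require prior knowledge of an infinite Ext module. For modules of complexity two, Avramov and Buchweitz [AB] bound the degree from which a CI operator is surjective, linearly in $\beta_g$ and $\beta_{g+1}$. This is the *critical degree* of [AGP]. I know of no such a priori bound in higher complexity; compare the discussion in [ASY, §4].

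### New results

**Theorem A.** *An $R$-module $M$ is a minimal HMF module with respect to $\mathbf f$ if and only if all of the following hold:*

1. *$\operatorname{pd}_SM\le c$, and $M$ has no nonzero $R$-free summand;*
2. *$\mathbf f$ is adapted to $M$;*
3. *$\operatorname{reg}E(M)\le1$.*

*In that case $R\otimes d$ and $R\otimes h$ are the first two differentials of the minimal $R$-free resolution of $M$.*

There is no hypothesis on $k$. If $S$ is regular and $k$ is infinite, the theorem says that an MCM $R$-module without free summands is a minimal HMF module, for some generators of $(\mathbf f)$, exactly when $\operatorname{reg}E(M)\le 1$. General generators then work.

The proof in [EP] goes through a smaller class of modules, defined recursively. For $c=0$ only the zero module is a *stable syzygy*. For $c\geq1$, a module $M$ is a stable syzygy if $M=\Omega_R^2L$, where

- $L$ is an MCM $R$-module with $\operatorname{pd}_SL<\infty$,
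- $\chi_c$ is injective on $E(L)$, and
- $\Omega^2_{R_{c-1}}L$ is a stable syzygy with respect to $f_1,\dots,f_{c-1}$.

Dropping "MCM" throughout defines *pre-stable syzygies* [EP, 7.1, 7.2].

**Theorem B.** *Let $N\ne0$ be an $R$-module with $\operatorname{pd}_SN<\infty$.*

1. *For $r>g$, the module $\Omega^rN$ is a minimal HMF module with respect to $\mathbf f$ if and only if $\mathbf f$ is adapted to $N$ and*
$$r\ge\rho-1 .$$
*The same holds for $r=g$ if $\Omega^gN$ has no nonzero free summand. In all remaining cases $\Omega^rN$ is not a minimal HMF module.*
2. *If $\mathbf f$ is adapted to $N$, then $\Omega^rN$ is a minimal HMF module for every $r\ge\rho+1$.*
3. *If $S$ is Cohen–Macaulay and $r>g$, then $\Omega^rN$ is a stable syzygy if and only if $\mathbf f$ is adapted to $N$ and $r\ge\rho$.*

So the term $2c$ in the Eisenbud–Peeva bound disappears, and the resulting threshold is optimal for each individual module. The value $\rho$ in (3) is the one proposed conjecturally in the documentation of `mfBound`, in Eisenbud's Macaulay2 package *CompleteIntersectionResolutions*.

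The *complexity* of $N$ is the Krull dimension of $E(N)$. In complexity at most one the resolution is periodic after $g+1$ steps [Ei, Av]. The next theorem covers all other cases.

**Theorem C.** *Suppose that $\operatorname{pd}_SN<\infty$ and that $N$ has complexity $\kappa\ge2$. Put*
$$b=\max\{\beta_g,\dots,\beta_{g+\kappa-1}\},\qquad \Phi=2\,\bigl(2^{\kappa-2}b+2\bigr)^{2^{\kappa-2}} .$$
*Then $\rho\le g+\Phi$. Hence, if $\mathbf f$ is adapted to $N$, then $\Omega^rN$ is a minimal HMF module for all $r\ge g+\Phi$.*

The number $\Phi$ does not depend on the ring, its dimension or its codimension. For adapted $\mathbf f$, the theorem shows that the critical degree is less than $g+\Phi$. From degree $g+\Phi$ on, the Betti numbers increase strictly and are given by their two polynomials, by [EP, Prop. 9.13, Cor. 5.7].

**Theorem D.** *Let $\kappa\ge31$ and $R=\mathbb Q[[x_1,\dots,x_\kappa]]/(x_1^2,\dots,x_\kappa^2)$. Suppose that $C,\alpha>0$ have the following property: for every $R$-module $N$ of complexity $\kappa$ and every $r\ge Cb^\alpha$, the module $\Omega^rN$ is a minimal HMF module for some generators of $(x_1^2,\dots,x_\kappa^2)$. Then*
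$$\alpha\ge 2^{\kappa/10-3}/\kappa .$$

Thus the best exponent of $b$ in Theorem C is $2^{\Theta(\kappa)}$. I do not determine the constant implicit in $\Theta$.

The necessity of the conditions in Theorem A follows easily from [EP]; the new part is their sufficiency. The proof in [EP] descends from $R_c$ to $R_0$ and loses two syzygies at each step. Proposition 3.1 instead ascends from $R_0$ to $R_c$ and loses none. Section 4 then constructs an HMF from a hypothesis one degree weaker than the one that characterizes stable syzygies.

## 2. Preliminaries

### Regularity

We use the following standard facts.

**(R1)** The regularity of a module of finite length is its top degree. For an exact sequence $0\to X'\to X\to X''\to0$,
$$\operatorname{reg}X\le\max\{\operatorname{reg}X',\operatorname{reg}X''\},\qquad \operatorname{reg}X'\le\max\{\operatorname{reg}X,\operatorname{reg}X''+2\}.$$

**(R2)** Let $\chi\in P$ have degree $2$ and be almost regular on $X$. Then $\chi$ is injective on $X/H^0_{\mathfrak n}(X)$, and
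$$\operatorname{reg}X=\max\{\operatorname{reg}H^0_{\mathfrak n}(X),\ \operatorname{reg}X/\chi X\}.$$

**(R3)** If $X$ is finitely generated over the subring generated by some of the variables, then its regularity over that subring equals $\operatorname{reg}X$.

By (R1), $\operatorname{reg}X^{\ge r}\le r+1$ if and only if $\operatorname{reg}X\le r+1$. Since $E(\Omega^rN)$ is $E(N)^{\ge r}$ with degrees lowered by $r$, we get
$$\operatorname{reg}E(\Omega^rN)\le1\iff\operatorname{reg}E(N)\le r+1.\tag{2}$$
Adaptedness depends only on $E(N)$ in large degrees. So $\mathbf f$ is adapted to $N$ if and only if it is adapted to $\Omega^rN$.

### Change of rings

Let $N$ be an $R$-module with $\operatorname{pd}_SN<\infty$. Put $E_p=E_p(N)=\operatorname{Ext}^*_{R_p}(N,k)$, and write $E=E_c$. Then $E_p$ is finitely generated over $k[\chi_1,\dots,\chi_p]$. We make it a $P$-module by letting $\chi_{p+1},\dots,\chi_c$ act as zero. There is an exact sequence [Av, Thm. 2.3]
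$$E_p^{n-2}\xrightarrow{\chi_p}E_p^n\xrightarrow{\operatorname{res}_p}E_{p-1}^n\longrightarrow E_p^{n-1}\xrightarrow{\chi_p}E_p^{n+1}.\tag{3}$$

The map $\operatorname{res}_p$ is $P$-linear. Indeed, it is induced by a chain map $R_p\otimes G\to F$, where $G$ and $F$ resolve $N$ over $R_{p-1}$ and $R_p$. The CI operators of $R_p\otimes G$ are those of $G$, together with zero for $f_p$. Finally, CI operators commute with chain maps up to homotopy [Ei, §1].

**Lemma 2.1.** *Suppose that $\mathbf f$ is adapted to $N$. Then for each $p$ the natural map*
$$E/(\chi_{p+1},\dots,\chi_c)E\to E_p$$
*is bijective in large degrees, and $\chi_p$ is almost regular on $E_p$ for $p\geq1$. If $N\ne0$, then $g\le\rho$.*

*Proof.* Use descending induction on $p$. If the map is bijective in large degrees for $p$, then $\chi_p$ is almost regular on $E_p$. By (3), $E_p/\chi_pE_p\to E_{p-1}$ is then bijective in large degrees, which gives the assertion for $p-1$.

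By (3), this last map is injective, and its cokernel in degree $n$ is the kernel of $\chi_p$ on $E_p^{n-1}$. So (R1) and (R2) give $\operatorname{reg}E_{p-1}\le\operatorname{reg}E_p+1$. Hence $\operatorname{pd}_SN=\operatorname{reg}E_0\le\rho+c$. ∎

### Cosyzygies

Let $\mathcal C(R)$ be the class of $R$-modules satisfying condition (1) of Theorem A. The following lemma is well known.

**Lemma 2.2.**

(a) *If $N\ne0$ and $\operatorname{pd}_SN<\infty$, then $\operatorname{pd}_S\Omega^rN\le c$ exactly when $r\ge g$.*

(b) *If $\operatorname{pd}_SM\le c$, then $\Omega M\in\mathcal C(R)$.*

(c) *Every $M\in\mathcal C(R)$ is isomorphic to $\Omega L$ for some $L\in\mathcal C(R)$, and $L$ is unique up to isomorphism.*

*Proof.* Since $\operatorname{pd}_SR=c$, taking an $R$-syzygy lowers $\operatorname{pd}_S$ by one if it exceeds $c$, and preserves the condition $\operatorname{pd}_S\le c$. This proves (a).

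Let $\operatorname{pd}_SM\le c$ and write $M^*=\operatorname{Hom}_R(M,R)$. We have $\operatorname{Ext}^i_R(M,R)\cong\operatorname{Ext}^{i+c}_S(M,S)$, which vanishes for $i\ne0$. Dualizing an $S$-free resolution of length $c$ shows that $\operatorname{pd}_SM^*\le c$ and $M^{**}\cong M$.

(b) Let $F\to M$ be a minimal free cover. A surjection $\Omega M\to R$ would extend to $F$, because $\operatorname{Ext}^1_R(M,R)=0$. This contradicts $\Omega M\subseteq\mathfrak mF$.

(c) Dualize the minimal cover $0\to\Omega(M^*)\to F\to M^*\to0$. This gives an exact sequence $0\to M\to F^*\to L\to0$ with $L=(\Omega(M^*))^*$. By (b) and duality, $L\in\mathcal C(R)$. Since $M$ has no free summand, its image lies in $\mathfrak mF^*$, so $M\cong\Omega L$.

Conversely, suppose $M\cong\Omega L$ with $L\in\mathcal C(R)$. Dualizing the minimal cover of $L$ gives $L^*\cong\Omega(M^*)$ in the same way, and this determines $L$. ∎

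## 3. From regularity to injectivity

For an $R$-module $L$ and an integer $r\ge1$, consider the condition
$$r>\operatorname{pd}_SL,\quad\text{and $\chi_p$ is injective on $E_p(L)^{\ge r-1}$ for }p=1,\dots,c.\tag{$H_r$}$$

**Proposition 3.1.** *Suppose that $r>\operatorname{pd}_SL$, that $\mathbf f$ is adapted to $L$, and that $\operatorname{reg}E(L)\le r+1$. Then $L$ satisfies $(H_r)$.*

*Proof.* Write $E_p=E_p(L)$ and $E=E_c$, and put
$$X_p=\bigl(E/(\chi_{p+1},\dots,\chi_c)E\bigr)^{\ge r}.$$
By (R2) and (R1), $\operatorname{reg}X_p\le r+1$. In particular,
$$H^1_{\mathfrak n}(X_p)^n=0\quad\text{for }n\ge r.\tag{4}$$

We show by ascending induction on $p$ that the natural map $\varphi_p:X_p\to E_p^{\ge r}$ is surjective. The required injectivity is obtained along the way. For $p=0$ the target is zero, because $r>\operatorname{pd}_SL$.

Suppose that $\varphi_{p-1}$ is surjective. The map $E\to E_{p-1}$ factors through $E_p$, so $\operatorname{res}_p$ is surjective in degrees $\ge r$. By (3), **$\chi_p$ is injective on $E_p^{\ge r-1}$.** It follows that $H^0_{\mathfrak n}(E_p^{\ge r})=0$.

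Let $U$ and $V$ be the image and cokernel of $\varphi_p$. By Lemma 2.1, $\ker\varphi_p$ and $V$ have finite length. Hence $H^1_{\mathfrak n}(U)\cong H^1_{\mathfrak n}(X_p)$, and there is an exact sequence
$$0=H^0_{\mathfrak n}(E_p^{\ge r})\to V\to H^1_{\mathfrak n}(U).$$
The module $V$ lives in degrees $\ge r$, so (4) gives $V=0$. This completes the induction. ∎

## 4. Constructing the factorization

The next lemma refines [Ei, Thm. 8.1] and [EP, Prop. 4.12], where the CI operator is assumed surjective in all degrees. The point is that we also recover the term in degree $r$, where the operator need not be surjective.

Let $Q$ be a local ring with maximal ideal $\mathfrak q$ and residue field $k$, and let $f\in\mathfrak q$ be a non-zerodivisor. Let $F$ be the minimal $Q/(f)$-free resolution of a module $L$. Lift it to a sequence of free $Q$-modules and maps $(\widetilde F,\partial)$, and put $t=\partial^2/f$. Then $t\partial=\partial t$, and $t$ induces the CI operator $\chi$ on $\operatorname{Ext}_{Q/(f)}(L,k)$.

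**Lemma 4.1.** *Let $r\ge1$, and suppose that $\chi$ is injective on $\operatorname{Ext}_{Q/(f)}^{\ge r-1}(L,k)$. Then there are decompositions $\widetilde F_n=K_n\oplus W_n$ for $n\ge r$ with the following properties.*

(a) *For $n\ge r+1$, $K_n$ is the kernel of $t$ on $\widetilde F_n$, and $t:W_n\to\widetilde F_{n-2}$ is bijective.*

(b) *For $n\geq r$ we have $\partial K_{n+1}\subseteq K_n$. The complex $(K_{\ge r},\partial)$ is isomorphic to the part in degrees $\ge r$ of the minimal $Q$-free resolution of $L$.*

*Proof.* By Nakayama's lemma, $t:\widetilde F_n\to\widetilde F_{n-2}$ is surjective for $n\ge r+1$. Splitting these maps gives (a).

In degree $r$, row and column operations give decompositions $\widetilde F_r=K_r\oplus W_r$ and $\widetilde F_{r-2}=U'\oplus U$ such that $t$ maps $W_r$ isomorphically onto $U$ and $t(K_r)\subseteq\mathfrak qU'$. In particular, $K_r$ contains the kernel of $t$ on $\widetilde F_r$. Since $t$ commutes with $\partial$, we get $\partial K_{n+1}\subseteq K_n$ for all $n\ge r$.

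Consider the codimension one case of the inverse Shamash construction (see [EPS]):
$$C_n=\widetilde F_n\oplus\widetilde F_{n-1},\qquad \Delta(x,y)=(\partial x+fy,\,-tx-\partial y).$$
Then $\Delta^2=0$, and $(x,y)\mapsto x\bmod f$ is a surjective chain map $C\to F$. Its kernel is exact: a cycle $(fx,y)$ satisfies $y=-\partial x$, and so equals $\Delta(0,x)$. Thus $C$ is a $Q$-free resolution of $L$.

Put $W_n=0$ for $n<r$, and consider the maps
$$W_n\oplus W_{n+1}\to C_n,\qquad (w,w')\mapsto(w,0)+\Delta(w',0).$$
Modulo $\mathfrak q$ this map is $(w,w')\mapsto(w,-tw')$, which is injective. So the map is split injective. Its images $Y_n$ therefore form a contractible subcomplex $Y$ of $C$, and $C/Y$ is again a free resolution of $L$.

For $n\ge r$ we have $t(W_{n+1})=\widetilde F_{n-1}$. Reducing modulo $\mathfrak q$ then shows that $C_n=(K_n,0)\oplus Y_n$. For $x\in K_n$ we have $\Delta(x,0)=(\partial x,0)$ if $n>r$, and $\Delta(x,0)\in\mathfrak qC_{r-1}$ if $n=r$.

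Hence $(C/Y)_{\ge r}\cong K_{\ge r}$, and every differential of $C/Y$ with source in degree $\ge r$ has entries in $\mathfrak q$. Write $C/Y$ as the direct sum of the minimal resolution and shifts of $Q\xrightarrow{1}Q$. The latter summands must lie in degrees $\le r-1$. This proves (b). ∎

**Proposition 4.2.** *Suppose that $L$ satisfies $(H_r)$, and let $F$ be its minimal $R$-free resolution. Then there is a minimal HMF $(d,h)$ with respect to $\mathbf f$ such that*
$$R\otimes\Bigl(\bigoplus_{q=1}^cA_0(q)\xrightarrow{h}A_1\xrightarrow{d}A_0\Bigr)\ \cong\ \bigl(F_{r+2}\to F_{r+1}\to F_r\bigr).$$
*In particular, $\Omega^rL$ is a minimal HMF module.*

*Proof.* Use induction on $c$. For $c=0$ we have $F_{\ge r}=0$, and we take $A_0=A_1=0$.

Let $c\ge1$, and apply Lemma 4.1 with $Q=R_{c-1}$ and $f=f_c$. As a $Q$-module, $L$ satisfies $(H_r)$ for $f_1,\dots,f_{c-1}$. By induction and Lemma 4.1(b), there is a minimal HMF $(d',h')$ for $f_1,\dots,f_{c-1}$ and an identification
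$$Q\otimes\Bigl(\bigoplus_{q<c}A_0(q)\xrightarrow{h'}A_1(c-1)\xrightarrow{d'}A_0(c-1)\Bigr)=\bigl(K_{r+2}\xrightarrow{\partial}K_{r+1}\xrightarrow{\partial}K_r\bigr).$$

For $s=0,1$, choose a free $S$-module $B_s$ with $Q\otimes B_s=W_{r+s}$, and put $A_s=A_s(c-1)\oplus B_s$. Then $Q\otimes A_s=\widetilde F_{r+s}$. Let $\sigma:\widetilde F_r\to W_{r+2}$ be the inverse of $t$. Define the maps as follows:

- $d$ is a lift of $\partial:\widetilde F_{r+1}\to\widetilde F_r$ to $S$ that extends $d'$;
- $h_p=h'_p$ for $p<c$;
- $h_c$ is a lift of $\partial\sigma:\widetilde F_r\to\widetilde F_{r+1}$ to $S$.

These maps have entries in $\mathfrak m$, because $F$ is minimal.

It remains to check (1) for $p=c$, which can be done over $Q$. First,
$$\partial(\partial\sigma)=ft\sigma=f\,\mathrm{Id}.$$
Second, on $\widetilde F_{r+1}$ we have
$$t\,(\partial\sigma\partial-f\,\mathrm{Id})=\partial(t\sigma)\partial-ft=\partial^2-ft=0.$$
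So $\partial\sigma\partial-f\,\mathrm{Id}$ has image in $K_{r+1}=Q\otimes A_1(c-1)$. This is the second congruence in (1).

Finally, the decomposition $\widetilde F_{r+2}=K_{r+2}\oplus\sigma(\widetilde F_r)$ identifies $\widetilde F_{r+2}$ with $Q\otimes\bigoplus_{q\le c}A_0(q)$, and identifies $\partial$ on it with $Q\otimes h$. Reducing modulo $f$ finishes the proof. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Suppose that $M$ satisfies (1)–(3). Put $r=c+1$. By Lemma 2.2(c), $M\cong\Omega^rL$ for some $L\in\mathcal C(R)$. Then $r>\operatorname{pd}_SL$, and $\mathbf f$ is adapted to $L$. By the equivalence (2) of Section 2, $\operatorname{reg}E(L)\le r+1$. Propositions 3.1 and 4.2 now give the factorization and the statement about differentials.

Conversely, let $M$ be the module of a minimal HMF. Condition (1) is [EP, Cors. 3.11, 3.12]. We prove the other two conditions by induction on $c$; for $c=0$ the module is zero.

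Let $M'=\operatorname{coker}(R_{c-1}\otimes d_{c-1})$, which is a minimal HMF module for $f_1,\dots,f_{c-1}$. We use two facts from [EP, Constr. 5.1, Thm. 5.2].

- The minimal $R_{c-1}$-free resolution of $M$ contains that of $M'$ as a subcomplex. The quotient is a free complex concentrated in degrees $0$ and $1$.
- The minimal $R$-free resolution of $M$ is obtained from the $R_{c-1}$-free one by the Shamash construction. In particular, the CI operator of $f_c$ is surjective on it.

By the second fact, $\chi_c$ is injective on $E(M)$. The change of rings sequence then gives $E(M)/\chi_cE(M)\cong\operatorname{Ext}_{R_{c-1}}(M,k)$. By the first fact, this module maps onto $\operatorname{Ext}_{R_{c-1}}(M',k)$ with kernel concentrated in degrees $0$ and $1$. By induction $\mathbf f$ is adapted to $M$, and (R1) and (R2) give
$$\operatorname{reg}E(M)=\operatorname{reg}E(M)/\chi_cE(M)\le1 .\qquad∎$$

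We record one consequence of this proof:
$$\text{if $M$ is a minimal HMF module, then $\chi_c$ is injective on $E(M)$.}\tag{5}$$

**Proof of Theorem B.** Part (1) follows from Theorem A, Lemma 2.2(a),(b), and the equivalence (2). Part (2) follows from part (1), because $g\le\rho$ by Lemma 2.1.

For part (3), write $\Omega^{r-1}N=M_0\oplus(\text{free})$ with $M_0\in\mathcal C(R)$. Put $s=c+2$, and choose $L\in\mathcal C(R)$ with $M_0\cong\Omega^sL$. Then $\Omega^rN\cong\Omega^{s+1}L$.

*Claim.* For $0\le p\le c$, the module $\Omega^{s+1}_{R_p}L$ is a stable syzygy with respect to $f_1,\dots,f_p$ if and only if $\chi_q$ is injective on $E_q(L)^{\ge s-1}$ for all $1\leq q\le p$.

For $p=0$ both sides hold. Let $p\ge1$ and put $L_1=\Omega_{R_p}^{s-1}L$, which lies in $\mathcal C(R_p)$.

Suppose that $\Omega^{s+1}_{R_p}L\cong\Omega^2_{R_p}L'$, with $L'$ as in the definition of a stable syzygy. Since $S$ is Cohen–Macaulay and $L'$ is MCM, we have $\operatorname{pd}_SL'\le p$. Since $\chi_p$ is injective on $\operatorname{Ext}_{R_p}(L',k)$, the module $L'$ has no free summand. So $L'\cong L_1$ by Lemma 2.2(c).

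Therefore $\Omega^{s+1}_{R_p}L$ is stable exactly when $\chi_p$ is injective on $E_p(L)^{\ge s-1}$ and $\Omega^2_{R_{p-1}}L_1$ is stable. Assume the injectivity. Apply Lemma 4.1 over $Q=R_{p-1}$ to the pair $(L,s)$, and also to $(L_1,1)$ with the truncated lifting. This gives
$$\Omega^2_{R_{p-1}}L_1\cong\operatorname{coker}(K_{s+2}\to K_{s+1})\cong\Omega^{s+1}_{R_{p-1}}L.$$
The claim follows by induction on $p$.

So $\Omega^rN$ is stable if and only if $L$ satisfies $(H_s)$. By Propositions 3.1 and 4.2 and Theorem A, this holds if and only if $\mathbf f$ is adapted to $M_0$ and $\operatorname{reg}E(M_0)\le1$. A free summand contributes to Ext only in degree $0$. By the equivalence (2), the last inequality is therefore equivalent to $\rho\le r$. ∎

## 6. Proof of Theorem C

The argument adapts Mumford's method of strictly decreasing cohomology [Mu, Lecture 14] to the sequences (3). The squaring recursion is in the spirit of Caviglia and Sbarra [CS].

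**Reductions.** Passing to $S[x]_{\mathfrak mS[x]}$ changes none of the invariants, so we may assume that $k$ is infinite. Changing the generators of $(\mathbf f)$ changes the $\chi_i$ linearly, so we may assume that $\mathbf f$ is adapted to $N$. By (R1),
$$\rho\le\max\{g-1,\ g+\operatorname{reg}E(\Omega^gN)\}.$$
We may therefore replace $N$ by $\Omega^gN$ and assume $g=0$.

Factoring out an almost regular element lowers a positive dimension by one. By Lemma 2.1, $E_{c-\kappa}$ thus has finite length, so $N$ has finite projective dimension over $R_{c-\kappa}$. Replace $S$ by $R_{c-\kappa}$. The new CI operators are $\chi_{c-\kappa+1},\dots,\chi_c$. The remaining sequence is still adapted, and $\rho$ is unchanged by (R3).

We may thus assume that $c=\kappa\ge2$ and $\operatorname{pd}_SN=c$. Put
$$T_p=H^0_{\mathfrak n}(E_p),\qquad \tau_p(n)=\dim_kT_p^n,\qquad Z_p=\ker(\chi_p\text{ on }E_p),\qquad B=2^{c-2}b.$$
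By Lemma 2.1, $Z_p\subseteq T_p$.

**Step 1: two inequalities.** By (3), $\dim E_{p-1}^n\le\dim E_p^n+\dim E_p^{n-1}$. Iterating gives $\dim E_p^n\le\sum_j\binom{c-p}{j}\beta_{n-j}$. Hence
$$\tau_p(c-p)\le B\quad\text{and}\quad\tau_p(c-p+1)\le B\qquad(2\le p\le c).\tag{6}$$

Since $\chi_p$ is injective on $E_p/T_p$, the sequence (3) restricts to an exact sequence
$$0\to Z_p^{n}\to T_p^{n}\xrightarrow{\chi_p}T_p^{n+2}\to T_{p-1}^{n+2}.$$
Therefore
$$\tau_p(n+2)\le\tau_p(n)-\dim Z_p^n+\tau_{p-1}(n+2).\tag{7}$$

**Step 2: vanishing of $T_p$.** For $2\le p\le c$ put
$$w_p=\max_{n\ge c-p}\tau_p(n),\qquad s_p=w_2+\dots+w_p .$$
Put $s_1=0$, and let $a_p=c+1+2s_p$ for $1\le p\le c$. We claim that
$$T_p^n=0\quad\text{for }n\ge a_p-1.\tag{8}$$

For $p=1$ and $n\ge c$ we have $E_0^{n+1}=0$. So $\chi_1$ is injective on $E_1^{\ge c}$, and (8) holds.

Let $p\ge2$, put $a=a_{p-1}$, and assume (8) for smaller indices. For $1\le q<p$, the operator $\chi_q$ is injective on $E_q^{\ge a-1}$. By (3), $\operatorname{res}_q$ is surjective in degrees $\ge a$. It follows by induction on $q$ that
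$$E_q^{n+2}=\sum_{i\le q}\chi_iE_q^n\qquad(n\ge a,\ 0\leq q<p).\tag{9}$$
Indeed, both sides vanish for $q=0$. For the inductive step, let $x\in E_q^{n+2}$. We can write $\operatorname{res}_q(x)=\sum_{i<q}\chi_i\operatorname{res}_q(x_i)$ with $x_i\in E_q^n$. Then $x-\sum_{i<q}\chi_ix_i$ lies in $\chi_qE_q^n$, by (3).

Let $V=\operatorname{coker}(\operatorname{res}_p)$. This is a quotient module of $E_{p-1}$, and $V^{n+1}\cong Z_p^n$ as vector spaces.

Suppose that $n\ge a-1$ and $Z_p^n=0$. By (9) applied to $V$, we get $Z_p^{n+2j}=0$ for all $j\ge0$. So every power of $\chi_p$ is injective on $E_p^n$, and $T_p^n=0$.

Thus, for $n\ge a-1$, the inequality $\tau_p(n)>0$ forces $Z_p^n\ne0$. Also $\tau_{p-1}(n+2)=0$ in this range. So (7) gives
$$\tau_p(n+2)\le\max\{\tau_p(n)-1,\,0\}\qquad(n\ge a-1).$$
Both $\tau_p(a-1)$ and $\tau_p(a)$ are at most $w_p$. Hence $\tau_p(n)=0$ for $n\ge a-1+2w_p=a_p-1$, which proves (8).

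**Step 3: the recursion.** Let $n\ge c-p$. Summing (7) and using (6) gives
$$\tau_p(n)\le B+\sum_{\substack{j\ge c-p+2\\ j\equiv n\ (2)}}\tau_{p-1}(j).\tag{10}$$
For $p=2$ the sum is zero by (8), so $s_2=w_2\le B$.

Now let $2\le p<c$, and apply (10) to $p+1$. By (8), the nonzero terms of the sum have $c-p+1\le j\le a_p-2$. This interval contains $2s_p+p-1$ integers, of which at most $s_p+p/2$ have a given parity. Each term is at most $w_p\le s_p$. Therefore
$$s_{p+1}\le s_p+B+s_p(s_p+p/2).$$

Put $u_p=(B+2)^{2^{p-2}}$. We show by induction that $\max\{s_p,B\}\le u_p-p$. This holds for $p=2$. If it holds for $p$, put $v=u_p-p$. Then
$$\max\{s_{p+1},B\}\le v^2+(2+p/2)v\le(v+p)^2-(p+1)=u_{p+1}-(p+1).$$
Consequently $a_c\le c+1+2(u_c-c)\le2u_c-1$.

**Conclusion.** By (8), $N$ satisfies $(H_{a_c})$. By Proposition 4.2, $\Omega^{a_c}N$ is a minimal HMF module. Theorem A and the equivalence (2) give
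$$\rho\le a_c+1\le2u_c=\Phi .$$
The last assertion of Theorem C follows from Theorem B, applied to the original ring and sequence. ∎

## 7. Proof of Theorem D

We use the theorem of Mayr and Meyer [MM], in the form given by Bayer and Stillman [BS, §2]:

> For $n\ge1$ and $D\ge2$ there is a homogeneous ideal in a standard graded polynomial ring in at most $10n+11$ variables, generated in degrees $\le D+2$, that has a minimal first syzygy of degree at least $D^{2^{n-1}}$.

Put $k=\mathbb Q$, $c=\kappa$ and $n=\lfloor(c-11)/10\rfloor\ge2$. We keep $c$ fixed and let $D\to\infty$. On $P$, *standard degree* means half the cohomological degree.

**An ideal with a socle element of high degree.** Let $J\subset P$ be an ideal as in the quoted theorem, and let $e$ be the usual regularity of $P/J$ in the standard grading. Then $e\ge D^{2^{n-1}}-2$.

Apply (R2) repeatedly, with general linear forms. This gives an ideal $J'$, generated by $J$ and some linear forms, such that $H^0_{\mathfrak n}(P/J')$ has top standard degree $e$.

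Put $m=D+2$, so that $e\ge m$ for large $D$. Put $s=\binom{m+c-1}{c-1}\geq2$. Choose forms $\phi_1,\dots,\phi_s$ spanning the part of $J'$ of standard degree $m$, and let $J''=(\phi_1,\dots,\phi_s)$. The ideals $J'$ and $J''$ agree in standard degrees $\ge m$. So $P/J''$ has a nonzero socle element of standard degree $e$.

**The module.** Let $\Lambda=\operatorname{Ext}_R(k,k)$. By Tate's resolution [Ta], $\dim_k\Lambda^j=\binom{j+c-1}{c-1}$, and $\Lambda$ is a free $P$-module with $P\cdot1$ as a direct summand. Moreover $P$ is central in $\Lambda$, and it acts on every $\operatorname{Ext}_R(-,k)$ by Yoneda products [AS].

We use a variant of Carlson's construction of modules from cohomology classes. The classes
$$\phi_i\in\Lambda^{2m}=\operatorname{Ext}^1_R(\Omega^{2m-1}k,k)$$
define an extension
$$0\to k^s\to N\to\Omega^{2m-1}k\to0 .$$
For $j\ge0$, its long exact sequence reads, up to signs,
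$$(\Lambda^{j-1})^s\xrightarrow{(\phi_i)}\Lambda^{j+2m-1}\to E(N)^j\to(\Lambda^j)^s\xrightarrow{(\phi_i)}\Lambda^{j+2m}.$$
This has three consequences.

- Since $s\ge2$, the kernel of $\Lambda^s\to\Lambda$ has positive rank over $P$. So $N$ has complexity $c$.
- For $j\le c-1$ we have $\beta_j(N)\le s\dim\Lambda^j+\dim\Lambda^{j+2m-1}$. Since $g=0$, this gives $b=O(D^{c-1})$.
- The module $(\Lambda/J''\Lambda)^{\ge2m-1}$, with degrees lowered by $2m-1$, embeds in $E(N)$. So $E(N)$ contains a nonzero element of degree $r_D=2e-2m+1$ that is annihilated by $\mathfrak n$.

By the last point and (5), $\Omega^{r_D}N$ is not a minimal HMF module for any choice of generators. The hypothesis of the theorem therefore forces
$$2D^{2^{n-1}}-2D-7\le r_D<Cb^\alpha=O\bigl(D^{(c-1)\alpha}\bigr).$$
Letting $D\to\infty$ gives $\alpha\ge2^{n-1}/(c-1)$. Since $n\ge c/10-2$, this is at least $2^{c/10-3}/c$. ∎

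## 8. Examples

**8.1. The residue field.** Let $S$ be regular of dimension $e$, and suppose that $\mathbf f\subset\mathfrak m^2$ and $c\ge2$. By [Ta], $E(k)$ is free over $P$ with generators in degrees $0,\dots,e$. So every $\mathbf f$ is adapted, $\rho=e$, and $g=e-c$.

By Theorem B, $\Omega^rk$ is a minimal HMF module exactly when $r\ge e-1$, and is a stable syzygy exactly when $r\ge e$. The previous bound was $e+2c-1$. For $e=c=3$ this explains the computation in the introduction of [EPS]: there $\Omega^3k$ is the first "high syzygy", but $\Omega^2k$ already has a minimal layered resolution.

**8.2. An explicit factorization at the threshold.** Let $S=k[[a,b,x,y]]$, $\mathbf f=xa,yb$ and $N=R/(x,y)$, as in [EP, Example 1.3]. Here $E(N)$ is free with generators in degrees $0,1,1,2$, so $\rho=2$ and $g=0$. Theorem B predicts that $\Omega^1N$ is already a minimal HMF module. Indeed, take $A_0(1)=A_0=S^2$, let $A_1(1)$ be spanned by the first two basis vectors of $A_1=S^3$, and put
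$$d=\begin{pmatrix}a&-y&0\\0&x&b\end{pmatrix},\qquad h_1=\begin{pmatrix}x&y\\0&a\end{pmatrix},\qquad h_2=\begin{pmatrix}0&0\\-b&0\\x&y\end{pmatrix}.$$
The three-generated module $\Omega^2N$, which that example presents as the earliest HMF syzygy, is the earliest *stable* syzygy.

**8.3. Pre-stable does not imply stable.** Eisenbud and Peeva remark after [EP, Def. 9.1] that they know of no pre-stable matrix factorization that is not stable. Let $S=k[[x,y,z]]$, $\mathbf f=x^2,y^2$ and $M=\Omega_R^2k$.

For $p=1,2$, the operator $\chi_p$ is injective on $E_p(k)$. The module $M'=\Omega^2_{R_1}k$ has projective dimension one over $S$. It has no free summand, because $\chi_1$ is injective on its Ext module. Hence $M'\cong\Omega^2_{R_1}M'$ and $\Omega_S^2M'=0$, so $M'$ is pre-stable with respect to $x^2$. Therefore $M$ is pre-stable.

On the other hand, $g=1$ and $\rho=3$ for $N=k$, so $M$ is not stable by Theorem B(3). By [EP, Thms. 9.2, 10.3], $M$ has a minimal pre-stable matrix factorization but no minimal stable one.
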